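\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Touching pairs among at most nine congruent balls:\\ a proof without computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(n)$ be the largest number of touching pairs in a packing of $n$ congruent balls in $\mathbb{R}^3$.
Strachan recently proved that $c(n)=3n-6$ for $n=6,7,8,9$, using interval arithmetic and exhaustive graph searches.
We give a self-contained proof that needs no computer and no list of extremal packings.
It combines four short geometric lemmas with edge counting.
We also give a short proof of Strachan's theorem that packings with $c(n)$ touching pairs are minimally rigid.
Together these statements make up a conjecture of K.~Bezdek and Khan.
\end{abstract}

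\section{Introduction}

By a \emph{packing} we mean a finite family of balls of diameter $1$ in $\mathbb{R}^3$ with disjoint interiors.
We identify it with its set $X$ of centers, so that $\|x-y\|\geq 1$ for distinct $x,y\in X$.
The \emph{contact graph} $G$ has vertex set $X$, and $x,y$ are adjacent, written $x\sim y$, when $\|x-y\|=1$.
Let $c(n)$ be the largest number of edges in the contact graph of a packing of $n$ balls, and call a packing \emph{extremal} if it attains this number.

The problem of finding $c(n)$ is the three-dimensional case of a question of Erd\H{o}s on repeated minimum distances \cite{Erdos46,Erdos75}.
Its planar version was settled by Harborth \cite{Harborth}, the answer being $\lfloor 3n-\sqrt{12n-3}\rfloor$.
In space no such formula is known. K.~Bezdek and Reid \cite{BezReid} proved that $c(n)<6n-0.926n^{2/3}$ for $n\geq2$, and further results are surveyed by K.~Bezdek and Khan \cite{BezKhan}.

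Exact values are easy to find only for $n\leq 5$.
Arkus, Manoharan and Brenner \cite{AMB} and Holmes-Cerfon \cite{HC} listed small packings by computer, under rigidity assumptions.
The best packings found have $3n-6$ contacts for $6\leq n\leq 9$, and $25=3n-5$ contacts for $n=10$.
Bezdek and Khan \cite{BezKhan} deduced that $c(n)=3n-6$ for $6\leq n\leq 9$ provided the lists of \cite{AMB} are complete.
A preprint of Reid \cite{Reid} announces the values of $c(n)$ for $6\leq n\leq13$, but its arguments for $n=7,8$ rest on assertions that are not proved there, and the cases $n\geq 9$ are not written out.
The following theorem was established by Strachan \cite{Strachan}.

\begin{theorem}[Strachan]\label{thm:small}
If $6\leq n\leq 9$, then $c(n)=3n-6$.
\end{theorem}

The proof in \cite{Strachan} first rules out nine subgraphs by interval arithmetic, in some cases over $240^2$ parameter cells.
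It then searches by computer through graphs on up to nine vertices, each stage using the lists of extremal graphs from the earlier stages.

Our main contribution is a proof of Theorem \ref{thm:small} in which both computations disappear.
It rests on two observations about regular tetrahedra.
First, if two tetrahedra share a face, then every path between their tips that avoids this face has at least four edges (Lemma \ref{lem:poles}).
Second, a ball that touches at most two balls of a tetrahedron is so far from one of the four that it has at most two neighbors in common with it (Lemma \ref{lem:far}).
It follows from these that a smallest counterexample contains no tetrahedron.
The neighborhoods of its vertices are then sparse, and counting leaves a single graph, which a reflection argument excludes.
Unlike the searches in \cite{Strachan}, our argument does not list the extremal graphs for $n\leq8$.

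Following \cite{AMB}, call a packing of $n\geq4$ balls \emph{minimally rigid} if its contact graph has at least $3n-6$ edges and minimum degree at least $3$.
We also give a short proof of the other half of the conjecture of Bezdek and Khan resolved in \cite{Strachan}.

\begin{theorem}[Strachan]\label{thm:rigid}
All extremal packings of four or more balls are minimally rigid.
\end{theorem}

We prove Theorem \ref{thm:rigid} in Section \ref{sec:rigid} and Theorem \ref{thm:small} in Section \ref{sec:small}. The two sections are independent.

\section{Minimal rigidity of extremal packings}\label{sec:rigid}

As in \cite{Strachan}, we derive Theorem \ref{thm:rigid} from the inequality
\begin{equation}\label{eq:three}
c(n+1)\geq c(n)+3\qquad(n\geq3).
\end{equation}
Since $c(3)=3$, this gives $c(n)\geq3n-6$. It also shows that deleting a ball from an extremal packing of at least four balls destroys at least three contacts.
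The choice of $y,z,z'$ below is also from \cite{Strachan}. The analysis of spherical caps given there is replaced by an extremal choice on the edges of the Voronoi diagram.

We prove \eqref{eq:three} by induction, so we may assume $c(n)\geq3n-6$. Let $X$ be an extremal packing of $n$ balls.
Some $y\in X$ has neighbors $z,z'$ with $\angle zyz'\leq120^\circ$.
For $n=3$ this is clear. For $n\geq4$ some vertex has degree at least $3$, and among three vectors two make an angle of at most $120^\circ$.
The triangle $yzz'$ then has circumradius at most $1$.

Let $A$ be the compact set of points of $\mathbb{R}^3$ that are within distance $1$ of $X$ and have at least three nearest points in $X$.
To see that $A\neq\emptyset$, move in a straight line from the midpoint of $yz$, where $y$ and $z$ are nearest, to the circumcenter of $yzz'$.
The first point at which a third element of $X$ is as near as $y$ and $z$ lies in $A$.

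Choose $x\in A$ with $\|x\|$ largest, and let $S$ be its set of nearest points in $X$.
Since $S$ lies on a sphere, its convex hull is a polygon or a three-dimensional polytope.
Hence there is a unit vector $u$ with $\langle u,x\rangle\geq0$ such that $\langle u,\cdot\rangle$ attains its maximum over $S$ at three or more points: take a suitable normal of the polygon, or a suitable outer facet normal of the polytope.
For small $\varepsilon>0$, these points are the nearest ones to $x+\varepsilon u$, and $\|x+\varepsilon u\|>\|x\|$.
If the distance from $x$ to $X$ were less than $1$, this would contradict the choice of $x$.
So the distance is $1$, and $X\cup\{x\}$ is a packing with at least $c(n)+3$ contacts. This proves \eqref{eq:three}.

\section{The contact number of at most nine balls}\label{sec:small}

In this section we prove Theorem \ref{thm:small}.
For the lower bound, take the six points $(\pm1,0,0)$, $(0,\pm1,0)$, $(0,0,\pm1)$, then add $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ one at a time, and scale by $1/\sqrt2$.
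This gives packings with $12$, $15$, $18$ and $21$ contacts. The rest of the section concerns the upper bound.

For disjoint vertex sets $A$ and $B$, we write $e(A)$ for the number of edges inside $A$, and $e(A,B)$ for the number of edges between $A$ and $B$.

\subsection{Four geometric lemmas}

The lemmas of this subsection hold in every contact graph.
The first collects standard facts, which also underlie \cite{AMB} and \cite{Strachan}.

\begin{lemma}[Folklore]\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(i)] Three vertices have at most two common neighbors, and $G$ contains no $K_5$.
\item[(ii)] The common neighbors of two vertices $u,v$ lie on a circle $C(u,v)$ of radius $\sqrt{1-\|u-v\|^2/4}\leq\sqrt3/2$ in the perpendicular bisector plane of $uv$. There are at most five of them, and at most two if $\|u-v\|^2>8/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points equidistant from three given points lie on a line, and at most two of them are at distance $1$ from the three.
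For a unit triangle these two points are $\sqrt{8/3}$ apart, which excludes $K_5$.
In (ii), $C(u,v)$ is the intersection of the unit spheres about $u$ and $v$.
If a circle of radius $\rho$ carries $k\geq2$ vertices, then $2\rho\sin(\pi/k)\geq1$. Thus $k\geq6$ requires $\rho\geq1$, and $k\geq3$ requires $\rho^2\geq1/3$.
\end{proof}

If $a,b,c,d$ are common neighbors of $u,v$ in this cyclic order on $C(u,v)$, we call $a$ and $c$ \emph{opposite}.
The next lemma is a form of the familiar fact that Delaunay edges do not cross.

\begin{lemma}[Opposite vertices]\label{lem:opp}
In this situation $a\not\sim c$, and all common neighbors of $a$ and $c$ belong to $\{u,v,b,d\}$.
\end{lemma}

\begin{proof}
For a vertex $x\neq b,d$, the function $f(y)=\|y-x\|^2-\|y-u\|^2$ is affine and satisfies $f(b),f(d)\geq0$.
The chords $ac$ and $bd$ cross at an interior point of both, and $f\geq0$ there.
If $a\sim c$, the choice $x=a$ gives $f(a)=-1$ and $f(c)=0$, which is impossible.
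If $x$ is a common neighbor of $a$ and $c$, then $f(a)=f(c)=0$, and so $f(b)=0$.
Then $x$ is adjacent to $a,b,c$, and $x\in\{u,v\}$ by Lemma \ref{lem:basic}(i).
\end{proof}

A \emph{bipyramid} consists of a triangle of $G$, its \emph{equator}, and two common neighbors of the three vertices of this triangle, its \emph{poles}.
A \emph{shortcut} is a path with at most three edges that joins the poles of a bipyramid and avoids its equator.

\begin{lemma}[Poles]\label{lem:poles}
There are no shortcuts.
\end{lemma}

\begin{proof}
Place the equator in the horizontal plane, so that the poles $p,q$ are at heights $h,-h$, where $h=\sqrt{2/3}$. In particular $p\not\sim q$.
Let $x$ be a neighbor of $p$ outside the equator, at height $h-t$.
For some vertex $w$ of the equator, the horizontal components of $x-p$ and $w-p$ make an angle of at most $60^\circ$.
Their lengths are $\sqrt{1-t^2}$ and $1/\sqrt3$. Since $\|x-w\|\geq1$,
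\[
\frac12\geq\langle x-p,\,w-p\rangle\geq ht+\frac{\sqrt{1-t^2}}{2\sqrt3}.
\]
Hence $t\leq1/(2h)<h$ and $3(1-2ht)^2\geq1-t^2$.
The last inequality reads $3(3t-h)(t-h)\geq0$, so $t\leq h/3$.
Thus $x$ has height at least $2h/3=\sqrt{8/27}>1/2$.
Likewise the neighbors of $q$ outside the equator have height less than $-1/2$, so none of them is equal or adjacent to $x$.
\end{proof}

\begin{lemma}[A distant vertex]\label{lem:far}
Let $K$ be the vertex set of a $K_4$, and let $y\notin K$ be a vertex with at most two neighbors in $K$.
Then some $a\in K$ has $\|y-a\|^2>8/3$. In particular, $y$ and $a$ are non-adjacent and have at most two common neighbors.
\end{lemma}

\begin{proof}
Let $K=\{a_1,\dots,a_4\}$ be centered at the origin, so that $\|a_i\|^2=3/8$ and $\sum\langle y,a_i\rangle^2=\|y\|^2/2$.
The numbers $w_i=\|y-a_i\|^2-1\geq0$ have mean $\mu=\|y\|^2-5/8$, and $w_i-\mu=-2\langle y,a_i\rangle$.
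Therefore $\sum(w_i-\mu)^2=2\mu+5/4$. This is the classical relation between the distances from a point to a regular tetrahedron, and it can be written as
\[
\Phi(w):=4\sum w_i^2-\Bigl(1+\sum w_i\Bigr)^2-4=0.
\]
At a corner of the cube $[0,5/3]^4$ with $k$ non-zero coordinates, $\Phi$ equals $-\frac59(k-1)(5k-9)$. This is zero for $k=1$ and negative for $k=0,2,3,4$.
Since $\Phi$ is strictly convex in each variable, its only zeros in the cube are the corners with $k=1$.
These would give $y$ three neighbors in $K$. So some $w_i$ exceeds $5/3$, and Lemma \ref{lem:basic}(ii) applies.
\end{proof}

\subsection{A smallest counterexample}

Let $n\geq3$ be the smallest integer with $c(n)\geq3n-5$, and suppose for a contradiction that $n\leq9$.
From now on $G$ is a contact graph with $n$ vertices and at least $3n-5$ edges.
As $G$ contains no $K_5$, we have $n\geq6$.
Deleting a vertex leaves at most $3n-9$ edges. Hence \emph{all degrees are at least $4$}, and if some degree equals $4$, then $G$ has exactly $3n-5$ edges.
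Also, if $X$ is partitioned into $W$ and $Z$ with $e(W)=3|W|-6$, then
\begin{equation}\label{eq:count}
e(Z,W)+e(Z)\geq3|Z|+1.
\end{equation}

We show in turn that $G$ contains no three tetrahedra around an edge, no two tetrahedra sharing a face, and no tetrahedron.
A \emph{chain} consists of an edge $cd$ and a path $p_1p_2p_3p_4$ of common neighbors of $c$ and $d$.

\begin{lemma}[Forbidding chains]\label{lem:chain}
$G$ contains no chain.
\end{lemma}

\begin{proof}
Let $P=\{c,d,p_1,p_2,p_3,p_4\}$ be a chain and $Z=X\setminus P$, so $|Z|\leq3$.
The pairs $p_1,p_3$ and $p_2,p_4$ are the poles of bipyramids with equators $cdp_2$ and $cdp_3$.
By Lemma \ref{lem:poles}, each of the pairs $p_1p_3$, $p_2p_4$, $p_1p_4$ is non-adjacent and has no common neighbor in $Z$. (For the last pair, append the edge $p_4p_3$.)
So $e(P)=12$, and the neighbors in $P$ of any vertex of $Z$ are pairwise adjacent, hence at most three in number.
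Each of $p_1,p_4$ has only three neighbors in $P$, and so has a neighbor in $Z$.

\emph{Claim: no vertex of $Z$ is adjacent to $p_2$ or $p_3$.}
By symmetry, suppose that $y\in Z$ is adjacent to $p_2$, and let $x\in Z$ be adjacent to $p_4$.
By Lemma \ref{lem:poles}, $x$ and $y$ are distinct and non-adjacent.
Since their degrees are at least $4$, both are adjacent to a third vertex $w\in Z$, and the neighbors of each in $P$ form a triangle.
The triangle of $y$ contains $p_2$, and it is not $cdp_2$, which already has the common neighbors $p_1,p_3$.
So it contains exactly one of $c,d$, say $c$. It is then the equator of a bipyramid with poles $y$ and $d$.
As $ywd$ and $ywxd$ would be shortcuts, neither $w$ nor $x$ is adjacent to $d$. Hence the triangle of $x$ is $cp_3p_4$.

Now $w$ is not adjacent to $p_2$, $p_4$ or $p_1$, since $p_2wxp_4$, $p_2ywp_4$ and $p_1wxp_3$ would be shortcuts.
So the neighbor of $p_1$ in $Z$ is $y$, and then $w\not\sim p_3$, since $p_1ywp_3$ would be a shortcut.
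This leaves only $c,x,y$ as possible neighbors of $w$, a contradiction. The claim follows.

By the claim, the neighbors in $P$ of a vertex of $Z$ lie in $\{c,d,p_1\}$ or in $\{c,d,p_4\}$.
At most one vertex of $Z$ is adjacent to both $c$ and $d$, by Lemma \ref{lem:basic}(ii).
Thus $e(Z,P)\leq2|Z|+1$, and \eqref{eq:count} gives $e(Z)\geq|Z|$.
So $Z$ is a triangle $p_0xy$ and equality holds.
We may assume that $p_0$ is adjacent to $c,d,p_1$, while each of $x,y$ is adjacent to one of $c,d$ and to one of $p_1,p_4$.
The claim, applied to the chain with path $p_0p_1p_2p_3$, shows that $x$ and $y$ are not adjacent to $p_1$. So both are adjacent to $p_4$.

Now $c,d,x,y$ lie on $C(p_0,p_4)$ and span four edges. By Lemma \ref{lem:opp} they form an inscribed quadrilateral with unit sides, that is, a unit square.
So $C(p_0,p_4)$ has radius $1/\sqrt2$, and $\|p_0-p_4\|^2=2$.
On the other hand, $p_0,\dots,p_4$ follow one another on $C(c,d)$, a circle of radius $\sqrt3/2$, at central angles $\arccos(1/3)\in(70^\circ,71^\circ)$.
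The remaining angle from $p_4$ to $p_0$ is less than $90^\circ$, so $\|p_0-p_4\|^2<3/2$, a contradiction.
\end{proof}

\begin{lemma}[Forbidding bipyramids]\label{lem:bip}
$G$ contains no bipyramid.
\end{lemma}

\begin{proof}
Let $B$ be a bipyramid with poles $p,q$, and let $Z=X\setminus B$, so $|Z|\leq4$.
No vertex of $Z$ is adjacent to both poles (Lemma \ref{lem:poles}), to the whole equator (Lemma \ref{lem:basic}), or to a pole and two vertices of the equator (this would create a chain).
So each has at most two neighbors in $B$, and \eqref{eq:count} gives $e(Z)\geq|Z|+1$. Hence $|Z|=4$ and $e(Z)\geq5$.

The poles $p,q$ have neighbors $x,y\in Z$ respectively, and these are distinct and non-adjacent by Lemma \ref{lem:poles}.
So $Z=\{x,y,u,v\}$, all pairs in $Z$ except $xy$ are edges, and by \eqref{eq:count} each vertex of $Z$ has exactly two neighbors in $B$.
By Lemma \ref{lem:poles} again, neither $u$ nor $v$ is adjacent to a pole.
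Label the equator $bcd$ so that $u$ is adjacent to $c$ and $d$.
Then $b,p,q,u$ lie on $C(c,d)$. Since $b$ is adjacent to $p$ and $q$, it is opposite to $u$, and Lemma \ref{lem:opp} gives $v\not\sim b$.
So $v$ is adjacent to $c$ and $d$. But now $p,u,v$ have the three common neighbors $c,d,x$, contrary to Lemma \ref{lem:basic}(i).
\end{proof}

\begin{lemma}[Forbidding tetrahedra]\label{lem:tet}
$G$ contains no $K_4$.
\end{lemma}

\begin{proof}
Let $K$ be the vertex set of a $K_4$ and $Y=X\setminus K$.
By Lemma \ref{lem:bip}, every $y\in Y$ has at most two neighbors in $K$.
Fix a vertex $a\in K$ as in Lemma \ref{lem:far} and call it the \emph{partner} of $y$. Then $\deg y+\deg a\leq n\leq9$.
By \eqref{eq:count} we have $e(Y)\geq|Y|+1$, and the degrees of the vertices in $Y$ sum to at least $4|Y|+2$.
So some vertex of $Y$ has degree at least $5$.
It follows that $n=9$, that $K$ contains a vertex of degree $4$, and that all vertices of $Y$ have degree $4$ or $5$.
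Consequently $G$ has $22$ edges and
\[
e(Y,K)+e(Y)=16.
\]
These conclusions hold for every $K_4$ in $G$. Hence $Y$ contains no $K_4$, since otherwise the degree sum of $G$ would be at most $7\cdot5+2\cdot4<44$.

Call a vertex of $Y$ \emph{heavy} if it has degree $5$.
The five degrees in $Y$ sum to $16+e(Y)$, so there are $e(Y)-4\geq2$ heavy vertices.
The partner $a$ of a heavy vertex $y$ has degree $4$, and so it has a unique neighbor $a^*$ in $Y$.
Here $y\neq a^*$, and $y$ has at most two neighbors in $K\cup\{a^*\}$. Therefore
\begin{equation}\label{eq:heavy}
y\text{ is adjacent to all three vertices of }Y\setminus\{y,a^*\}.
\end{equation}

Suppose first that $e(Y)\geq8$. As $Y$ contains no $K_4$, it has exactly two non-adjacent pairs, and they are disjoint.
At least three of their four vertices are heavy. By \eqref{eq:heavy}, the partners $a$ of these three have different vertices $a^*$.
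So three vertices of $K$ have degree $4$, and since $e(Y,K)=8$, the fourth is adjacent to all of $Y$.
This vertex and a non-adjacent pair of $Y$ have three common neighbors, which is impossible. Thus $e(Y)\leq7$.

Suppose next that $a^*$ is the same vertex for all partners $a$ of heavy vertices.
By \eqref{eq:heavy}, the set $Y\setminus\{a^*\}$ spans at least five edges. Also $a^*$ has at least two neighbors in $Y$.
So $e(Y)\geq7$ and there are three heavy vertices. By \eqref{eq:heavy}, $Y\setminus\{a^*\}$ is then a $K_4$, a contradiction.

We may therefore write $K=\{a,b,c,d\}$, where $a,b$ have degree $4$ and $a^*\neq b^*$.
Then $e(Y,\{c,d\})=14-e(Y)\geq7$, so $c$ and $d$ have degree at least $5$.
Hence every heavy vertex has partner $a$ or $b$, and is adjacent to all other vertices of the three-element set $U=Y\setminus\{a^*,b^*\}$.
Each of $a^*,b^*$ has at most one neighbor in $\{c,d\}$, so $e(U,\{c,d\})\geq5$.
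We can thus write $U=\{t,t',t''\}$, where $t,t'$ are adjacent to both $c$ and $d$, and $t''$ is adjacent to $c$, say.
If $a^*$ were heavy, then $a,t,t'$ would have the three common neighbors $c,d,a^*$.
So $a^*$ is not heavy, and similarly neither is $b^*$.
Hence $U$ contains two heavy vertices and is a triangle.
But then $ctt'$ is the equator of a bipyramid with poles $d,t''$, contrary to Lemma \ref{lem:bip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Lemmas \ref{lem:tet} and \ref{lem:basic}(i), the neighborhood of a vertex contains no triangle and no $K_{2,3}$.
Such a graph on five vertices is bipartite or a $5$-cycle, and has at most $5$ edges.
Each edge of a $k$-vertex graph survives $k-2$ of the $k$ single-vertex deletions. So by averaging,
\begin{equation}\label{eq:link}
\text{neighborhoods of size }5,6,7,8\text{ span at most }5,7,9,12\text{ edges.}
\end{equation}
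Let $v$ be a vertex of maximum degree $\Delta$. Since the degree sum is at least $6n-10>4n$, we have $\Delta\geq5$.
Let $N$ be the neighborhood of $v$ and $R=X\setminus(N\cup\{v\})$. Then $\Delta+|R|\leq8$, and since $G$ has at least $3n-5$ edges,
\begin{equation}\label{eq:NR}
e(N)+e(N,R)+e(R)\geq2\Delta+3|R|-2.
\end{equation}
If $|R|=0$, this contradicts \eqref{eq:link}.
If $|R|=1$, the left side is at most $(2\Delta-5)+5$ by \eqref{eq:link} and Lemma \ref{lem:basic}(ii), which is again too small.
Two cases remain.

\medskip
\emph{Case 1: $R=\{r,s\}$.}
Let $N_r,N_s$ be the sets of neighbors of $r,s$ in $N$. They share at most two vertices by Lemma \ref{lem:basic}(i).
The left side of \eqref{eq:NR} is thus at most $(2\Delta-5)+(\Delta+2)+1$, which forces $\Delta=6$ and equality throughout:
\[
e(N)=7,\qquad r\sim s,\qquad N_r\cup N_s=N,\qquad N_r\cap N_s=\{x,y\}.
\]
Here $x\not\sim y$, as $G$ has no $K_4$.
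Since $s$ is adjacent to both $x$ and $y$, Lemma \ref{lem:opp} shows that $x,y$ are consecutive in the cyclic order of $N_r$ on $C(v,r)$. The same holds for $N_s$.

Suppose $|N_r|=5$. Only consecutive vertices of $N_r$ can be adjacent, so $e(N_r)\leq4$.
The sixth vertex of $N$ has at most two neighbors in $N_r$, by Lemma \ref{lem:basic}(i). This gives $e(N)\leq6$, a contradiction. Likewise $|N_s|\neq5$.

So $|N_r|=|N_s|=4$, with cyclic orders $x,p,p',y$ and $x,q,q',y$, say.
The set $\{p,p',q,q'\}$ contains no triangle, so it spans at most four edges.
By Lemma \ref{lem:opp}, the only other possible edges in $N$ are $xp,xq,yp',yq'$.
At least three of these are present, and by symmetry we may assume that $xp$ and $xq$ are.
Then $p\not\sim q$, as $N$ contains no triangle.
Also $p\not\sim q'$ and $q\not\sim p'$, by Lemma \ref{lem:opp} applied to the opposite pairs $x,q'$ and $x,p'$.
The seven edges in $N$ must therefore be $xp,xq,yp',yq',pp',qq',p'q'$. They include the triangle $yp'q'$, a contradiction.

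\medskip
\emph{Case 2: $|R|=3$.}
Now $n=9$ and $\Delta=5$, so $G$ has $22$ edges, one vertex $z$ of degree $4$, and eight vertices of degree $5$.
We determine the complement $H$ of $G$. It has $14$ edges; $z$ has degree $4$ in $H$, and all other vertices have degree $3$.

By Lemma \ref{lem:basic}(i), every triangle of $H$ is joined in $H$ to at least four of the other six vertices.
So every triangle of $H$ contains $z$, and the four edges of $H$ leaving it end at distinct vertices. In particular, no two triangles of $H$ share an edge.

Let $u$ be an $H$-neighbor of $z$. By \eqref{eq:link}, the five $G$-neighbors of $u$ span at least five edges of $H$.
So at most nine edges of $H$ meet the three $H$-neighbors of $u$, whose $H$-degrees sum to $10$.
Two of these three are therefore joined in $H$, and $u$ lies in a triangle of $H$.
It follows that the four $H$-neighbors of $z$ span exactly two edges $aa'$ and $bb'$ of $H$, and that these are disjoint.

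Each of $a,a',b,b'$ has one further $H$-neighbor, its \emph{mate}, among the remaining four vertices.
These four vertices span $(12-4)/2=4$ edges of $H$ and no triangle. So they form a $4$-cycle in $H$, and the four mates are distinct.
If the mates of $a$ and $b$ were not joined in $H$, they would form a $K_4$ of $G$ together with $a'$ and $b'$.
The same applies to the pairs $ab'$, $a'b$ and $a'b'$.
This determines $H$. Writing $p',p,q',q$ for the mates of $a,a',b,b'$ respectively, we find in $G$ that
\begin{itemize}
\item $a\,p\,p'a'$ is a path of common neighbors of $b$ and $b'$;
\item $b\,q\,q'b'$ is a path of common neighbors of $a$ and $a'$;
\item $z$ is adjacent to $p,p',q,q'$.
\end{itemize}

The reflection in the perpendicular bisector plane of $qq'$ preserves the circle $C(a,a')$ and swaps $q$ with $q'$, so it swaps $b$ with $b'$.
It fixes $z$, so $z$ is equidistant from $b$ and $b'$. Thus $z$ lies in the plane of $C(b,b')$, together with $a,p,p',a'$.
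Let $\theta$ be the central angle of a unit chord of this circle. The radius is less than $1$ and the circle carries four vertices, so $60^\circ<\theta\leq90^\circ$.
Since $\angle app'=180^\circ-\theta$ and $\angle zpp'=60^\circ$, the angle $\angle apz$ equals $120^\circ-\theta$ or $240^\circ-\theta$.
In the first case it is less than $60^\circ$, so $\|a-z\|<1$, which is impossible.
In the second case it lies in $[150^\circ,180^\circ)$, so $\|a-z\|^2\geq2+\sqrt3>8/3$.
This contradicts Lemma \ref{lem:basic}(ii), because $a$ and $z$ have the three common neighbors $p,q,q'$.

\medskip
Hence $G$ does not exist, and $c(n)\leq3n-6$ for $3\leq n\leq9$.
\end{proof}

\end{document}
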